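# The lattice Wigner crystal is a gapped dielectric in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions with the unscreened Coulomb interaction on a square lattice at $T=0$. For the filling factors $\nu=1/2,\ 1/3,\ 1/4$, and their particle-hole conjugates, we prove that the Wigner crystal survives a small hopping $J$, uniformly in the size of the system. The crystal has long-range order, and its 2, 6 or 8 lowest levels lie below a size-independent gap. Their splitting, their flux sensitivity and the charge stiffness vanish faster than any power of the size. At other commensurate fillings, including $\nu=1/6$, the same conclusions follow from a Peierls inequality for the classical energy.

---

Rigorous theories of correlated insulators usually require a summable interaction. This excludes the Wigner crystal (WC), which is held together by the $1/r$ repulsion. Here we treat that interaction without screening. We put $N=\nu L^2$ spinless fermions on an $L\times L$ torus, with

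$$
H=J\sum_{x,d}e^{i\phi\cdot d}a^\dagger_{x+d}a_x+\mathcal E[F],\qquad 
\mathcal E[f]=\frac1{2L^2}\sum_{k\ne0}f(k)\Big|\sum_xe^{ik\cdot x}\sigma_x\Big|^2 . \tag{1}
$$

Here $d$ runs over the four nearest-neighbor vectors, $\sigma_x=n_x-\nu$, and $F(k)=\sum_{x\ne0}e^{ik\cdot x}/|x|$. Thus $\mathcal E[F]$ is the Madelung energy with a neutralizing background. Adding a constant to $F$ only shifts the energy. The flux through the torus is $\Phi=L\phi$.

Tsiper, Pikus and Efros [1] diagonalized this Hamiltonian for up to 12 electrons near $\nu=1/6$. They concluded that at small $J$ the system is a crystal and a dielectric, in the sense that its energy does not respond to $\Phi$. Related computations [2,3] support this picture. The analytic argument in Refs. [1,2] is the leading order of perturbation theory at fixed size, which does not control the limit $L\to\infty$.

Existing theorems do not control it either. Quantum Pirogov–Sinai theory [4] and the gap stability theorems [5] need rapidly decaying interactions. Their extension by Lapa and Levin [6] needs weak summable ones. The quantum Peierls argument of Yin and Lucas [7] allows some long-range couplings, and reflection positivity gives order in certain Coulomb lattice gases [8], but neither yields a gap. Insensitivity to flux has been proved for gapped short-range systems and for the Hubbard model [9]. We know of no proof of order, gap and dielectric behavior for Eq. (1).

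We give such a proof. The idea is to switch on the Coulomb tail one scale at a time. The part of range $R$ is a sum of squares of smoothed charges. In a gapped two-dimensional state, a sum rule bounds the fluctuations of these charges independently of $R$. That part therefore disturbs the ground state by $R^{-3}$ per site, or $R^{-1}$ per block of size $R$. What remains of it is large, but positive, and can only raise the energy of defects.

Following Ref. [1], we call the occupation-number basis states *icons*. Fix an icon of density $\nu$ and period $q$ in both directions. Its $m$ images under the lattice symmetries are the *crystals* $|\alpha\rangle$, and $P$ is the projector on their span. We always take $L$ divisible by $q$. A site is a *defect* of an icon if, in the square of radius $q$ around it, the icon agrees with no crystal. Let $D$ be the number of defects. A connected defect-free region belongs to a single crystal, so $D\ge1-P$.

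To separate the scales we use a decomposition of the Fefferman–de la Llave type [10]. Let $w\ge0$ be smooth, radial, supported in the disc of radius $1/2$, and normalized by $\int_0^\infty (w*w)(t,0)\,dt=1$. Put

$$
V_R(x)=\int_1^R\frac{ds}{s^2}\,(w*w)(x/s),\qquad 
\hat V_R(k)=\int_1^Rds\sum_{n\in\mathbb Z^2}\hat w\big(s(k+2\pi n)\big)^2 . \tag{2}
$$

Then $V_R$ has range $R$, and $V_\infty(x)=1/|x|$ for $x\neq0$. We fix the additive constant so that $F=\hat V_\infty$. Let $H_R$ be the Hamiltonian with interaction $\frac12\sum V_R(x-y)\sigma_x\sigma_y$. Then

$$
H_{R'}-H_R=\frac12\int_R^{R'}\frac{ds}{s^4}\int d^2y\;Q_{s,y}^2,\qquad Q_{s,y}=\sum_z w\Big(\frac{z-y}{s}\Big)\sigma_z , \tag{3}
$$

where $y$ runs over the continuous torus and $w$ is periodized.

We say that the crystals satisfy the *Peierls condition* if there is $\gamma>0$ such that, for all sufficiently large $R$, all $L\ge4R$ and all $N$-particle icons,

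$$
\mathcal E[\hat V_R](\text{icon})-\mathcal E[\hat V_R](\text{crystal})\ge2\gamma D. \tag{4}
$$

**Theorem.** *Condition (4) holds at $\nu=1/2,\ 1/3,\ 1/4$, with $m=2,\ 6,\ 8$, and at $\nu=2/3,\ 3/4$. Whenever it holds, for every $\theta>0$ there is $J_0>0$ such that the following is true for $|J|\le J_0$, all sufficiently large $L$ and all $\phi$.*

1. *The $m$ lowest levels of $H$ are separated from the rest of the spectrum by at least $\gamma/2$.*
2. *For every $p$, these levels, for all $\phi$ together, lie in one interval of length $C_pL^{-p}$.*
3. *For every state in their span there are probabilities $c_\alpha$ such that, for all sites $x,y$,*
$$\Big|\langle n_xn_y\rangle-\sum_\alpha c_\alpha\langle\alpha|n_xn_y|\alpha\rangle\Big|\le\theta .$$

Statement 2 bounds both diagnostics of Ref. [1], the quasimomentum splitting and the flux sensitivity $S(\Phi)=E(\Phi)-E(0)$.

It also bounds the derivatives with respect to the flux. Use a low-lying state at flux $\Phi$ as a trial state at $\Phi\pm h$. Since $\|\partial_\Phi^2H\|\le C$, its persistent current is at most $C_pL^{-p}/h+Ch$, and we may take $h=L^{-p/2}$. By the gap, the mean of the $m$ levels is smooth in $\Phi$, with third derivatives bounded by a power of $L$. Interpolation then shows that its curvature, which is Kohn's stiffness [11], is smaller than any power of $1/L$.

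For the proof we need a notion of locality that keeps track of the flux. An *observable* is a bounded family $O(\phi)$ of number-conserving operators on Fock space, with $\|O\|=\sup_\phi\|O(\phi)\|$. Operator inequalities refer to the $N$-particle sector.

Let $B(x,r)$ be the square of radius $r$ around $x$. For $r<L/4$, we say that $O$ is *supported* in $B(x,r)$ if $O(0)$ is built from the fermion operators of this square and

$$
O(\phi)=\Gamma\, O(0)\,\Gamma^\dagger,\qquad \Gamma=\exp\Big(i\phi\cdot\sum_{y\in B(x,r)}(y-x)\,n_y\Big).
$$

The local terms of $H_R$ have this form. The expectation of such an observable in an icon does not depend on $\phi$. For $r\ge L/4$, $B(x,r)$ means the whole torus, and every observable is supported in it.

A sum $X=\sum_xX_x$ of Hermitian observables is *symmetric* if every lattice symmetry, acting on the sites and on $\phi$, takes $X_x$ to the term at the image of $x$. Below, $C$ denotes constants independent of $L$, $R$, $\phi$ and $|J|\le1$.

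**Lemma 1.** *Let $Y=\sum Y_x$ be symmetric, with $Y_x$ supported in $B(x,r)$, $r\ge1$. Suppose that every crystal is an eigenvector of every $Y_x$, with an eigenvalue independent of $\phi$. Then there is a number $y$ such that $(Y-y)P=0$ and $\pm(Y-y)\le Cr^2\|Y_x\|D$.*

*Proof.* Divide the torus into $q\times q$ cells. By periodicity and symmetry, the sum of the $Y_x$ over a cell has the same eigenvalue for all cells and all crystals. After subtracting this eigenvalue, the sum annihilates every icon with no defect in the square of radius $r+q$ around the cell. It is therefore bounded, with either sign, by $2q^2\|Y_x\|$ times the number of defects in that square. Each defect is counted $O(r^2)$ times. ∎

We first establish (4). The crystals are the checkerboard at $\nu=1/2$, the diagonal stripes $x_1\pm x_2\equiv\text{const}\pmod 3$ at $\nu=1/3$, and the lattice generated by $(2,0)$ and $(1,2)$ at $\nu=1/4$. These patterns are familiar from simulations and from other lattice gases [12].

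We use a linear-programming bound in the manner of Ref. [13]. We look for a continuous symbol $M(k)$ such that $F\ge M$, with equality at the Bragg points of the crystals. In addition, $\mathcal E[M]$ should be a constant plus nonnegative terms that vanish on the crystals.

Put $\xi=1+\cos k_1$ and $\zeta=1+\cos k_2$. Writing $1/|x|$ as an integral of Gaussians gives

$$F=\text{const}+\pi^{-1/2}\int_0^\infty t^{-1/2}\,[\vartheta_t(k_1)\vartheta_t(k_2)-1]\,dt,\qquad \vartheta_t(k)=\sum_je^{-tj^2+ijk}.$$

By the Jacobi triple product, with $\varrho=e^{-t}$,

$$\vartheta_t(k_1)=\prod_{j\ge1}(1-\varrho^{2j})\big[(1-\varrho^{2j-1})^2+2\varrho^{2j-1}\xi\big].$$

Hence, for $k\ne0$,

$$
F=\sum_{i,j\ge0}F_{ij}\,\xi^i\zeta^j,\qquad F_{ij}=F_{ji}>0\quad\text{for }(i,j)\ne(0,0). \tag{5}
$$

At $\nu=1/2$ the Bragg point is $\xi=\zeta=0$, and we take $M=F_{00}+F_{10}(\xi+\zeta)$. Its energy is a constant plus a positive multiple of the sum of $(n_x+n_y-1)^2$ over the bonds.

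At $\nu=1/3$ the Bragg points have $\xi=\zeta=1/2$. Bound each pure power in (5) from below by its tangent at $1/2$, keeping the exact remainder for the squares. For $i,j\ge1$ use $\xi^i\zeta^j+\xi^j\zeta^i\ge2(\xi\zeta)^{(i+j)/2}$, and bound this convex function of $\xi\zeta$ by its tangent at $1/4$. We obtain

$$
M=\text{const}+c_1(\xi+\zeta)+c_2\,\xi\zeta+F_{20}\big[(\xi-\tfrac12)^2+(\zeta-\tfrac12)^2\big],\qquad c_1,c_2>0 .
$$

At fixed $N$, up to constants and positive factors, the three terms give:

- the sum of $n_xn_y$ over bonds;
- the sum of $(n_\square-1)(n_\square-2)$ over plaquettes, where $n_\square$ is the number of particles in the plaquette;
- the sum of $(n_x+n_{x+d}+n_{x+2d}-1)^2$ over straight triples.

All are nonnegative and vanish on the stripes. If the last one vanishes, the icon has period 3 and its cell is a permutation matrix. These are exactly the six crystals.

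At $\nu=1/4$ the Bragg points have one of $\cos k_1,\cos k_2$ equal to $-1$ and the other equal to $0$ or $1$. Every inequality between symbols in this case is an equality at these points. By (5),

$$
F(k)\ge F(k_1,\pi)+F(\pi,k_2)-F_{00}+F_{11}\,\xi\zeta .
$$

Poisson summation gives

$$F(k,\pi)=\text{const}+2\sum_{j\ge1}u_j\cos jk,\qquad u_j=4\sum_{n=1,3,\dots}K_0(\pi nj).$$

The function $e^zK_0(z)$ decreases and is less than $\sqrt{\pi/2z}$. Therefore $0<u_{j+1}\le e^{-\pi}u_j$ and $u_2<0.00374$.

Odd harmonics with positive coefficients count pairs of particles at an odd distance along an axis. The crystals have no such pairs, so we keep these terms in $M$ and denote them by "odd".

Let $\omega=\cos^2k\,\sin^2k$ and $\eta=\cos^2k\,(1-\cos k)$. The bound $|\sin nt|\le n|\sin t|$ gives

$$\cos jk\ge1-\tfrac12j^2\omega\quad(j\equiv0 \bmod 4),\qquad \cos jk\ge\cos2k-\tfrac12j^2\omega\quad(j\equiv2\bmod 4).$$

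Also $\cos2k=2\eta-1+\frac12\cos3k+\frac32\cos k$. Consequently

$$F(k,\pi)\ge\text{const}+\text{odd}+4u\eta-u'\omega,$$

where

$$u=\sum_{j=2,6,\dots}u_j\in[u_2,\,1.001u_2],\qquad u'=\sum_{j=4,6,8,\dots}j^2u_j\le0.031u_2 .$$

Let subscripts refer to $k_1$ and $k_2$. We have $0\le2-\eta_1\le5\xi$, $0\le2-\eta_2\le5\zeta$ and $\omega_1=\xi\eta_1$. Hence

$$
\eta_1+\eta_2-2=\tfrac12\eta_1\eta_2-\tfrac12(2-\eta_1)(2-\eta_2)\ge\tfrac12\eta_1\eta_2-\tfrac{25}2\xi\zeta,
\qquad \omega_{1},\omega_2\le\eta_1\eta_2+5\xi\zeta .
$$

We may thus take

$$
M=\text{const}+\text{odd}+(F_{11}-50u-10u')\,\xi\zeta+2(u-u')\,\eta_1\eta_2 . \tag{6}
$$

Here $u>u'$ and $50u+10u'<0.189$. To bound $F_{11}=\partial_1^2\partial_2^2F(\pi,\pi)$ we use Poisson summation in both variables:

$$
F_{11}=\frac2{\pi^4}\sum_{i,j\ \rm odd}\frac{105\,i^2j^2/(i^2+j^2)^2-12}{(i^2+j^2)^{5/2}}
\ge\frac2{\pi^4}\Big[\frac{57}{2^{5/2}}-48\Big(\frac{\pi^4}{96}-1\Big)\Big]>0.192 .
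$$

We have kept the four terms with $|i|=|j|=1$. Each of the $4n$ terms with $\max(|i|,|j|)=n\ge3$ was bounded below by $-12n^{-5}$. So the last two coefficients in (6) are positive.

These two terms give the sums of the squares of $n_\square-1$ and of $(1-T_1)(1+T_1^2)(1-T_2)(1+T_2^2)\,n$, where $T_{1,2}$ are the unit shifts. Suppose that both vanish on $\mathbb Z^2$.

The plaquette rule implies that $n(x_1+2,x_2)-n(x_1,x_2)$ changes sign when $x_2$ increases by one. If this difference is identically zero, the rows are alternately empty and of the form $1010\ldots$. Otherwise some column has the form $1010\ldots$, and the plaquette rule forces the same structure on the columns.

In the case of rows, write $n=\frac12\big(|\epsilon_{x_2}|+(-1)^{x_1}\epsilon_{x_2}\big)$, with $\epsilon=0$ on empty rows and $\epsilon=\pm1$ on the others. The second rule says that $\epsilon_j+\epsilon_{j+2}$ is independent of $j$, so it is zero. This leaves four icons. With the four made of columns, they are the eight crystals.

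In all three cases, then, $\mathcal E[M]$ exceeds its crystal value by at least a constant times the number of violated local rules. Only the crystals obey all the rules on $\mathbb Z^2$. By compactness, every defect has a violated rule within a fixed distance. The excess is therefore at least $cD$ with $c>0$.

It remains to pass from $F$ to $\hat V_R$. By (2), $\hat V_R$ increases with $R$ and $\hat V_R(0)\to\infty$. So $\hat V_R\ge M$ in a fixed neighborhood of $k=0$ for all large $R$. Take a smooth cutoff $0\le\chi\le1$ with the lattice symmetry, supported in this neighborhood, equal to 1 near $k=0$ and to 0 at the Bragg points. Put $h_R=(1-\chi)(F-\hat V_R)$.

Then $\hat V_R+h_R\ge M$, with equality at the Bragg points, so its energy excess is at least $cD$. As $R\to\infty$, $h_R\to0$ with all derivatives. Its Fourier coefficients therefore obey $\sum_z(1+|z|)^2|h_R(z)|\to0$. Lemma 1, applied to each orbit of separations $z$, shows that removing $h_R$ changes the excess by $o(1)D$. This proves (4). The substitution $\sigma\to-\sigma$ gives the conjugate fillings.

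We turn to $J\neq0$, assuming only (4). We say that $O$ has *size* $\varepsilon$ at *length* $\ell$ around $x$ if $\|O\|\le\varepsilon$ and, for every integer $k\ge1$, $O$ is within $e^{-k}\varepsilon$ of an observable supported in $B(x,k\ell)$. The size of a symmetric sum is that of its terms. By averaging, we always choose their local approximants Hermitian and symmetric.

If a symmetric sum $X$ and an observable $O$ have sizes $\varepsilon$ and $\varepsilon'$ at length $\ell$, then

$$
[X,O]\ \text{ has size }\ C\ell^2\varepsilon\varepsilon'\ \text{ at length }4\ell . \tag{7}
$$

To see this, expand $O$ and $X_y$ into pieces of radii $j\ell$ and $k\ell$, with norms $O(e^{-j}\varepsilon')$ and $O(e^{-k}\varepsilon)$. Two such pieces fail to commute for $O((j+k)^2\ell^2)$ values of $y$. Their commutator is supported in $B(x,(j+2k)\ell)$. Summing over $j$ and $k$ gives (7).

**Lemma 2.** *For large $\ell$, each of the following conjugations takes size $\varepsilon$ at length $\ell$ to size $\varepsilon$ at length $\ell\log^5\ell$:*

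*(i) by $e^{itH_R}$, with $R\le\ell$ and $|t|\le\log^2\ell$;*

*(ii) by $e^{itA}$, with $|t|\le1$, where $A=\sum A_y$ is symmetric, $A_y$ is supported in $B(y,\rho)$, $1\le\rho\le\ell$, and $\rho^2\|A_y\|\le1$.*

*Proof.* Let first $O$ be supported in $B(x,r)$, with $\ell\le r<L/12$. In case (i), delete the hops not contained in $B(x,2r)$, and call the resulting evolution $\tau'_t$. The interaction terms commute with each other, so $\tau'_t(O)$ is supported in $B(x,3r)$.

For a bond $b=\{y,y'\}$, let $c_b(t)$ be the supremum of $\|[\tau'_t(O_b),O]\|$ over number-conserving $O_b$ on $b$ with $\|O_b\|\le1$. Such an $O_b$ commutes with $n_y+n_{y'}$ and with $n_yn_{y'}$. Its time derivative therefore involves only the hops touching $b$ and the operator

$$n_y\sum_{z\notin b}\big[V_R(y-z)-V_R(y'-z)\big]n_z .$$

The differences here are $O(|y-z|^{-2})$ and vanish beyond distance $R+1$. The Lieb–Robinson argument [14] gives, for $t\geq 0$,

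$$c_b(t)\le c_b(0)+\int_0^t\sum_{b'}\kappa_{bb'}c_{b'}(t')\,dt',$$

where $\kappa\ge0$ has range $O(\ell)$ and row sums $O(\log\ell)$. Negative $t$ is treated in the same way. Iterating,

$$c_b(t)\le2\|O\|\exp\big[C|t|\log\ell-\operatorname{dist}(b,B(x,r))/C\ell\big].$$

Only $O(r^2)$ deleted hops meet $B(x,3r)$. By Duhamel's formula, the true evolution of $O$ differs from $\tau_t'(O)$ by at most

$$Cr^2\|O\|\exp(C\log^3\ell-r/C\ell).$$

In case (ii), delete the $A_y$ not supported in $B(x,2r)$, and use $c_y=\|[\tau'_t(A_y),O]\|/\|A_y\|$. The kernel now has range $2\rho$ and row sums $O(1)$, so the same bound follows.

For general $O$, put $r=(k/3)\ell\log^5\ell$. If $3r\geq L/4$ there is nothing to prove. Otherwise approximate $O$ in $B(x,r)$ and apply the bound. Both errors are less than $e^{-k}\varepsilon/2$. ∎

A *dressing* at length $\ell$ is a product $U$ of at most $100\log\log\ell$ unitaries $e^{iA}$ of type (ii). By Lemma 2, conjugation by $U^{\pm1}$ multiplies lengths by $\ell^{o(1)}$. So does the evolution

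$$\tau_t(O)=e^{it\tilde H}Oe^{-it\tilde H},\qquad \tilde H=U^\dagger H_RU,\qquad |t|\le\log^2\ell .$$

Here $o(1)$ refers to $\ell\to\infty$, uniformly in $L$, $J$ and $\phi$. After a bounded number of such operations and commutators, all lengths are $\ell^{1+o(1)}$, and we will not display them.

We call a quantity *negligible* if it is smaller than every fixed power of $1/\ell$. An observable of size at most $\ell^C$ can be truncated to a square of radius $\ell^{1+o(1)}$ with a remainder of negligible size. It suffices to go out to $\lceil\log^2\ell\rceil$ times its length.

Our induction concerns *normal forms*

$$
U^\dagger H_RU=E+Z+X,\qquad ZP=0,\qquad Z\ge\gamma'D,\qquad\gamma'\ge\gamma . \tag{8}
$$

Here $U$ is a dressing, $E$ is a number independent of $\phi$, and $X$ is a symmetric sum of size $\varepsilon$ at length $\ell\ge R$. No locality is required of $Z$.

The next lemma reduces $X$ quadratically. It combines the time filter of Hastings and Wen [15] with the iteration and relative bound of Bravyi, Hastings and Michalakis [5].

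**Lemma 3.** *Fix $p$. Suppose that (8) holds, $\ell$ is large, $\ell^{1.01}\le L$, and $\lambda=\varepsilon\ell^2$ lies between $\ell^{-p}$ and $\ell^{-1/2}$. Then one more factor in $U$ gives a decomposition (8) at length $\ell^{1+o(1)}$, with $\lambda$ replaced by $\lambda^2\ell^{o(1)}$ and $\gamma'$ by $\gamma'-\lambda\ell^{o(1)}$. Conjugation by the new factor changes each $n_x$ by at most $\lambda\ell^{o(1)}$ in norm.*

*Proof.* Let $g(t)$ be a Gaussian of variance $\log^2\ell$, cut off at $|t|=\log^2\ell$ and normalized to integral one. Its Fourier transform $\hat g(\mu)$ is negligible for $|\mu|\ge\gamma/2$. Put

$$
Y_x=\int g(t)\,\tau_t(X_x)\,dt,\qquad A_x^0=\int g(t)\int_0^t\tau_s(X_x)\,ds\,dt .
$$

Then $i[\tilde H,A^0_x]=Y_x-X_x$. Let $A_x$ be the truncation of $A_x^0$ to radius $\ell^{1+o(1)}$. Its norm is at most $\varepsilon\ell^{o(1)}$. Thus $A=\sum A_x$ is of type (ii), and the claim about $n_x$ follows from (7).

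Since $\tilde H$ is a symmetric sum of size $O(R)$, the truncation changes $i[\tilde H,A_x^0]$ by a term of negligible size. We now use

$$e^{-iA}\tilde He^{iA}=\tilde H+\int_0^1e^{-itA}\,i[\tilde H,A]\,e^{itA}\,dt .$$

By (7) and Lemma 2, conjugation by $e^{itA}$ changes $Y_x-X_x$ by a term of size $\varepsilon\lambda\ell^{o(1)}$. Hence

$$e^{-iA}\tilde He^{iA}=E+Z+\sum_xY_x+\big(\text{a symmetric sum of size }\varepsilon\lambda\ell^{o(1)}\big).$$

By Duhamel's formula,

$$\|\tau_t(X_x)-e^{itZ}X_xe^{-itZ}\|\le\Big|\int_0^t\|[X,\tau_s(X_x)]\|\,ds\Big|\le\varepsilon\lambda\ell^{o(1)} .$$

So $Y_x|\alpha\rangle$ equals $\hat g(Z)X_x|\alpha\rangle$ to this accuracy. Since $Z\ge\gamma(1-P)$, we get $\|(1-P)Y_x|\alpha\rangle\|\le\varepsilon\lambda\ell^{o(1)}$.

Truncate $Y_x$ to $Y'_x$, supported in $B(x,\rho)$ with $\rho=\ell^{1+o(1)}\ll L$. Let $P_{x,\alpha}$ project on the icons that agree with $\alpha$ in this square, and put $P_x=\sum_\alpha P_{x,\alpha}$. The projector $P_{x,\alpha}$ has rank one in the square, and no change inside the square turns $\alpha$ into another crystal. Therefore

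$$\|(1-P_{x,\alpha})Y'_xP_{x,\alpha}\|=\|(1-P)Y'_x|\alpha\rangle\| .$$

It follows that $Y_x$ differs by a term of size $\varepsilon\lambda\ell^{o(1)}$ from

$$Y''_x=\sum_\alpha P_{x,\alpha}Y'_xP_{x,\alpha}+(1-P_x)Y'_x(1-P_x).$$

Lemma 1 applies to $Y''=\sum Y''_x$. We add $y$ to $E$ and $Y''-y\ge-C\rho^2\varepsilon D$ to $Z$. The remaining terms form the new $X$. ∎

We next bound the charge fluctuations. Given (8), put

$$\Omega_\alpha=U|\alpha\rangle,\qquad \Pi=UPU^\dagger,\qquad \bar X=UXU^\dagger,\qquad K=UZU^\dagger=H_R-E-\bar X .$$

Then $K\Pi=0$ and $K\ge\gamma(1-\Pi)$. For a real function $\Theta$ of the occupation numbers, let $|\nabla\Theta|^2$ be the sum of the squared changes of $\Theta$ over all possible single hops. The identity

$$\langle\Theta\psi,K\Theta\psi\rangle=\operatorname{Re}\langle\Theta\psi,\Theta K\psi\rangle+\tfrac12\langle\psi,[\Theta,[K,\Theta]]\psi\rangle$$

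gives

$$
\gamma\|(1-\Pi)\Theta\psi\|^2\le\operatorname{Re}\langle\Theta\psi,\Theta K\psi\rangle+|J|\,\langle\psi,|\nabla\Theta|^2\psi\rangle+\|\Theta\|\,\|[\bar X,\Theta]\|\,\|\psi\|^2 . \tag{9}
$$

This is the $f$-sum rule. The interaction drops out because it commutes with $\Theta$. We apply (9) to successive powers, as in the proof that a gap implies concentration [16].

**Lemma 4.** *Suppose that (8) holds with $\ell=R^{1.05}$ and $\varepsilon=R^{-12}$, that $R$ is large, and that $L\ge R^{1.1}$. Then $\|Q_{s,y}^2\Omega_\alpha\|\le C$ whenever $s\ge R$ and $s_*=\min(s,L)\le R^{1.1}$.*

*Proof.* Write $Q=\sum_zf(z)\sigma_z$. For $s>L$ we drop the zero Fourier mode of the periodized weight, which is allowed because $\sum\sigma_z=0$. In all cases $f$ lives on $O(s_*^2)$ sites, and its differences of order $j\le2$ are $O(s_*^{-j})$. Thus $|\nabla Q|^2\le C$ and $|\nabla Q^2|^2\le C(1+Q^2)$.

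The dressing is translation invariant, so $\langle\Omega_\alpha,\sigma_z\Omega_\alpha\rangle$ is $q$-periodic with zero mean. It is therefore the lattice Laplacian of a bounded periodic function. Summation by parts gives $|\langle\Omega_\alpha,Q\Omega_\alpha\rangle|\le C$.

The matrix elements of $Q$ and $Q^2$ between different $\Omega_\alpha$ are negligible. Indeed, truncations of $U^\dagger\sigma_zU$ and $U^\dagger\sigma_{z'}U$ act on two small squares and cannot turn one crystal into another.

By (7), $\|[\bar X,\sigma_z]\|\le R^{-9.9+o(1)}$, while $\sum|f|\le CR^{2.2}$. So for $\Theta=Q$ or $Q^2$ and $\psi=\Omega_\alpha$, the last term of (9) is at most $R^{-1.1+o(1)}$. The first term on the right vanishes. The choice $\Theta=Q$ now gives $\|Q\Omega_\alpha\|\le C$. With this bound, $\Theta=Q^2$ gives the claim. ∎

We can now go from the scale $R$ to $R'=R^{1.05}$, as long as $R'\le L^{1/1.1}$. Assume the hypotheses of Lemma 4. By (3),

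$$H_{R'}-H_R=\sum_xS_x ,$$

where $S_x\ge0$ collects the points $y$ in the unit cell centered at $x$. It is supported in $B(x,R')$ and has norm $O(R')$. Lemma 4 gives $\|S_x\Omega_\alpha\|\le CR^{-3}$.

Put $\tilde S_x=U^\dagger S_xU$. Take its truncation $S'_x$ to radius $\rho=R^{1.05+o(1)}$, and define $P_x$ with the same radius. Split

$$
\tilde S_x=(1-P_x)\tilde S_x(1-P_x)+\big(\tilde S_xP_x+P_x\tilde S_x-P_x\tilde S_xP_x\big). \tag{10}
$$

The first term is positive and annihilates the crystals. We add it to $Z$, which costs nothing in $\gamma'$. The second has size $CR^{-3}$, because $\|S_x'P_{x,\alpha}\|=\|S'_x|\alpha\rangle\|$. We add it to $X$.

This is a normal form for $H_{R'}$ with $\lambda=R^{-0.9+o(1)}$. Four applications of Lemma 3 reduce $\lambda$ to $R^{-14.4+o(1)}$. The size is then below $R'^{-12}$ and the length below $R'^{1.05}$, so the hypotheses of Lemma 4 hold at $R'$. In the whole cycle, $\gamma'$ and each $U^\dagger n_xU$ change by less than $R^{-0.8}$.

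Fix a large $\bar R$. Choose scales $R_{j+1}=R_j^{1.05}$ that end at $L^{1/1.1}$ and begin at some $R_0\in[\bar R,\bar R^{1.05})$. At the first scale take $U=1$, let $E$ be the classical crystal energy, and let $X$ be the hopping. By (4) this is a normal form with $\gamma'=2\gamma$. Its size is below $R_0^{-12}$ if $|J|\le J_0=c\bar R^{-13}$, with $c$ a small constant.

There are fewer than $21\log\log R_j$ cycles up to the scale $R_j$, so $U$ remains a dressing. For large $\bar R$, the sum $\sum_jR_j^{-0.8}$ is less than both $\gamma$ and $\theta/3$. The induction therefore reaches the last scale with $\gamma'\ge\gamma$ and

$$
\|U^\dagger n_xU-n_x\|\le\theta/3 . \tag{11}
$$

From now on $R=L^{1/1.1}$. Put $W=H-H_R$ and $\delta=L^2R^{-3}=L^{-8/11}$. By (3) and Lemma 4, $W\ge0$ and $\|W\Pi\|\le C\delta$.

The operator $H-E$ differs from $K+W$ by at most $\|X\|\le L^2R^{-12}$. Since $K+W\ge\gamma(1-\Pi)$, the min-max principle gives $m$ eigenvalues of $K+W$ in $[0,C\delta]$, and all others at or above $\gamma$. This proves statement 1.

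Any normalized low-lying state of $H$ has $\langle K\rangle=O(\delta)$. It is therefore within $O(\delta^{1/2})$ of a normalized combination of the $\Omega_\alpha$. Together with (11), this proves statement 3.

For statement 2, fix $p$. By applying Lemma 3 a bounded number of extra times in the last cycle, we can make $\|X\|$ smaller than any prescribed power of $1/L$. All errors proportional to $\|X\|$ below carry a fixed power of $L$, depending only on $p$, so we may disregard them. We show that perturbation theory in $W$ is accurate to any fixed order, and then that no order feels the flux.

By (2), the symbol of $W$ is bounded by $C|k|^{-1}(1+R|k|)^{-4}$. A hop changes $W$ by a difference of the potential across the bond, plus a self-energy $O(R^{-3})$. By Parseval's identity,

$$|\nabla W|^2\le C\,(W/R+L^2R^{-6})\le C\,(R/L)^2(\delta+W)^2 .$$

The weights $\Theta_j=(1+W/\delta)^j$ thus obey $|\nabla\Theta_j|^2\le o(1)\,\Theta_j^2$ for each fixed $j$.

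We know that $\|\Theta_1\Pi\|\le C$. Inequality (9) with $\psi=\Omega_\alpha$ gives

$$\|\Theta_{2j}\Omega_\alpha\|\le C\|\Pi\Theta_{2j}\Omega_\alpha\|+1\le C\|\Theta_j\Pi\|^2+1 .$$

Hence $\|\Theta_j\Pi\|\le C_j$ for every $j$.

For $0\le\mu\le\gamma/2$, let $G$ and $G_W$ be the inverses of $K-\mu$ and $K+W-\mu$ compressed to the range of $1-\Pi$. Both have norm at most $2/\gamma$. For $\psi=Gv$ we have $K\psi=\mu\psi+(1-\Pi)v$, and (9) gives

$$\big(\tfrac\gamma2-o(1)\big)\|\Theta_j\psi\|^2\le C_j\|\psi\|^2+\|\Theta_j\psi\|\,\|\Theta_j(1-\Pi)v\| .$$

Thus $\|\Theta_jGv\|\le C_j\|\Theta_jv\|$. Since $W\le\delta\Theta_1$, it follows that $\|(WG)^jW\Pi\|\le C_j\delta^{j+1}$.

A low eigenvalue $\mu$ of $K+W$ is an eigenvalue of the $m\times m$ Feshbach matrix

$$
\mathcal F(\mu)=\Pi W\Pi-\Pi WG_WW\Pi=\sum_{i=0}^j(-1)^i\,\Pi(WG)^iW\Pi+O(\delta^{j+2}). \tag{12}
$$

The expansion follows by iterating $G_W=G-G_WWG$. We choose $j$ so that $\delta^j\le L^{-p}$.

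Call an observable *sparse* if it is a linear combination of products of a bounded number of factors of unit size, at length $\ell^{1+o(1)}$, around arbitrary sites. The coefficients must be independent of $\phi$ and have total modulus at most $L^C$. The operator $U^\dagger WU$ is sparse, since $W$ is quadratic in the $\sigma_z$. Products and the evolution $\tau_t$ preserve sparseness.

In one such product, truncate the factors, and merge overlapping squares until all are disjoint. Their radii remain much smaller than $L$. So, up to negligible errors, a sparse observable has no matrix elements between different crystals, and its diagonal elements do not depend on $\phi$.

Let $O$ be sparse, and let $O_0=\langle\alpha|O(0)|\alpha\rangle$. Then

$$O'=-i\int g(t)\int_0^te^{-is\mu}\,\tau_s(O-O_0)\,ds\,dt$$

is sparse. Up to an error proportional to $\|X\|$,

$$O'|\alpha\rangle=\frac{1-\hat g(Z-\mu)}{Z-\mu}\,(O-O_0)|\alpha\rangle .$$

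The vector $(O-O_0)|\alpha\rangle$ has a negligible component in the range of $P$, and $\hat g(Z-\mu)$ is negligible on the complement. Hence $GUO|\alpha\rangle=UO'|\alpha\rangle$ up to these errors. By induction, each term of (12) is diagonal in the basis $\Omega_\alpha$ and independent of $\phi$, to accuracy $L^{-p}$.

At $\phi=0$, the lattice symmetries commute with $U$, $K$ and $W$ and permute the crystals transitively. So all diagonal elements of $\mathcal F(\mu)$ at $\phi=0$ equal one function $f(\mu)$. This function is nonincreasing, because $G_W$ increases with $\mu$.

Every low eigenvalue, at every flux, therefore satisfies $|\mu-f(\mu)|\le CL^{-p}$. Any two solutions of this inequality differ by at most $2CL^{-p}$. Since $E$ does not depend on $\phi$, statement 2 follows. This completes the proof of the theorem. ∎

In conclusion, the dielectric Wigner crystal inferred in Ref. [1] from small clusters is a phase of the infinite system with the full Coulomb interaction. At five fillings we have proved this without any assumption. Neither melting nor delocalization can occur there below a hopping $J_0$ that is independent of the size.

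Three points remain open:

- We have not verified (4) for the 24-fold degenerate crystal at $\nu=1/6$. At that filling the theorem is conditional on this classical inequality.
- Our bounds are weaker than the powers $J^N$ and $J^L$ suggested by the leading orders of perturbation theory.
- We have not evaluated $J_0$, and the proof says nothing about the nature of the state beyond the transition.
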